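# A local-global principle for torsors under geometric prosolvable fundamental groups at sparse sets of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two non-isomorphic torsors under the prosolvable, or the full, geometric fundamental group of a proper hyperbolic curve over a number field are locally isomorphic at only $O(B/(\log B)^{1+\delta})$ primes of norm at most $B$. Hence the local-global principle holds at every set of primes whose reciprocal norms have infinite sum.

## §0. Introduction

Let $k$ be a number field with absolute Galois group $G_k$, and $X$ a proper, smooth, geometrically connected curve of genus at least 2 over $k$. Let $\Delta$ be the étale fundamental group of $\overline X=X\times_k\bar k$, and $\Delta^{\rm sol}$ its maximal prosolvable quotient. We treat the two groups together and write $\Delta^*$ for either. The corresponding quotient of $\pi_1(X)$ is an extension
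$$1\to\Delta^*\to\Pi^*\to G_k\to1.\tag{0.1}$$
Assume that (0.1) has a section, and use it to let $G_k$ act on $\Delta^*$. Then $H^1(G_k,\Delta^*)$ is the set of sections modulo conjugation by $\Delta^*$, and likewise over each completion $k_v$. All primes $v$ will be non-archimedean, with norm $Nv$.

**Question A.** For which sets of primes $S$ is the map
$$\prod_{v\in S}\operatorname{Res}_v:\ H^1(G_k,\Delta^*)\to\prod_{v\in S}H^1(G_{k_v},\Delta^*)\tag{0.2}$$
injective?

For $\Delta$, the section conjecture predicts that any non-empty $S$ will do. Saïdi proved injectivity for $\Delta^{\rm sol}$ when $S$ has density 1 ([Saïdi1], Theorem B; see [Saïdi2] for affine curves). Porowski proved the same for $\Delta$ and asked about positive density [Porowski1]. For sections of $\pi_1(X)$ that come from a point at every prime, he later treated the sets $S$ whose preimage in *every* finite extension of $k$ has positive upper density, and gave some examples of density zero [Porowski2]. By [OpenAI1], all sections of $\pi_1(X)$ are of this kind. Porowski's density condition excludes, for instance, the primes inert in a quadratic extension, and a section of the prosolvable quotient is not known to lift to $\pi_1(X)$.

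Call a set of primes $S$ **thin** if, for some $\delta>0$,
$$\#\{v\in S: Nv\le B\}=O\big(B/(\log B)^{1+\delta}\big).$$
Under the Generalized Riemann Hypothesis, everything below holds with the bound $O(B^{1-\delta})$ in this definition. Our main result is the following.

**Theorem B.** *Two distinct classes in $H^1(G_k,\Delta^*)$ have the same restriction only at a thin set of primes. In particular, both for $\Delta^{\rm sol}$ and for $\Delta$, the map (0.2) is injective whenever*
$$\sum_{v\in S}\frac1{Nv}=\infty,$$
*and whenever $S$ has positive upper density.*

We prove a sharper statement. A section $s$ comes at each prime from a unique point $s_v\in X(k_v)$ (Proposition 1.3). Fix a model of $X$, and let $S(s,t)$ be the set of primes of good reduction at which $s_v\equiv t_v \pmod v$.

**Theorem C.** *If $s$ and $t$ are non-conjugate sections of (0.1), then $S(s,t)$ is thin.*

The exponent $\delta$ depends on the two sections. We do not obtain injectivity at a single prime, or at an arbitrary infinite set of primes.

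The abelian analogue of Theorem B is false, so the induction on derived length of [Saïdi1] is not available. Indeed, the $\ell$-adic Kummer class of a non-torsion point of an abelian variety $A$ vanishes at every good prime $v\nmid\ell$ with $\ell\nmid\#A(\mathbb F_v)$. For large $\ell$ these primes have positive density.

In §1 we show that local sections come from points. For $\Delta$ this is the theorem of [OpenAI1], and we follow its strategy using solvable covers only. In §2 we pull back along $s$ and $t$ the cohomology of families of Kodaira–Parshin type. Such pull-backs were used in [Betts-Stix], and the idea of separating sections by toric ranks in families of curves is from [Porowski2]. If $S(s,t)$ is not thin, the two pull-backs have the same simple monodromy factors. The main step, in §3, turns this into a linear relation with rational coefficients between the Kummer classes of $s$ and $t$. The Manin–Mumford theorem then places their local points on finitely many algebraic correspondences, and Theorem C follows.

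## §1. Sections over $p$-adic fields

In this section $K$ is a finite extension of $\mathbb Q_p$, and $q\ne p$ is an odd prime. Let $Y$ be a proper hyperbolic curve over $\overline K$, and $Y^{\rm an}$ its Berkovich space over $\mathbb C_p$. Its skeleton $\mathcal G_Y\subset Y^{\rm an}$ is the metrized dual graph of the stable reduction. We use the following standard facts (cf. [Baker-Payne-Rabinoff], [Baker-Rabinoff], [Grothendieck]).

(a) The complement of $\mathcal G_Y$ is a disjoint union of open discs. In a finite étale cover, every point above a vertex is a vertex. A Galois cover of degree prime to $p$ splits over these discs, and its skeleton and vertices are the preimages of those of $Y$.

(b) If $p\nmid m$, any choice of étale $\mathbb Z/m$-covers of the normalized components of the stable reduction is induced by an étale $\mathbb Z/m$-cover of the stable model. So for a vertex $z$ of positive genus there is a $\mathbb Z/m$-cover of $Y$ that has one point above $z$ and is trivial over $Y^{\rm an}\setminus\{z\}$.

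(c) Let $m$ be arbitrary and $F\subset Y(\overline K)$ finite. A class in $H^1(Y\setminus F,\mu_m)$ is given by a function $f$ whose divisor is divisible by $m$ outside $F$. Its *residue* at a point of $F$ is the order of $f$ modulo $m$. Its *residue* along an oriented edge or annulus is the slope of $\log|f|$ modulo $m$. Residues define a surjection $H^1(Y,\mu_m)\to H_1(Y^{\rm an},\mathbb Z/m)$, even if $p\mid m$, by the uniformization of the Jacobian.

(d) For $\ell\ne p$, the monodromy operator $N$ maps the weight 2 part of $H^1(Y,\mathbb Q_\ell)$ isomorphically onto the weight 0 part, which is $H^1(\mathcal G_Y,\mathbb Q_\ell)$. The kernel of $N$ on $H^1(Y,\mathbb Q_\ell(1))$ is the kernel of the residue map onto $H_1(\mathcal G_Y,\mathbb Q_\ell)$. Endomorphisms of the Jacobian act on this quotient through an action on $H_1(\mathcal G_Y,\mathbb Z)$ that is independent of $\ell$.

The *homology cover* of $Y$ is the cover with group $H_1(Y,\mathbb F_q)$. Call $Y$ **adapted** if $\mathcal G_Y$ has no cut point, has first Betti number at least 2, and has only vertices of positive genus.

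**Lemma 1.1.** *If $\mathcal G_Y$ is not a point, the third iterated homology cover of $Y$ is adapted. If $Y$ is adapted, so is its homology cover.*

*Proof.* Suppose that the skeleton $\mathcal G'$ of the homology cover has a cut point above $z\in\mathcal G_Y$. Then every point $z'$ above $z$ is a cut point. Among the components of the spaces $\mathcal G'\setminus\{z'\}$, choose a minimal one. It contains no point above $z$, so it is a component of the preimage of a component $W$ of $\mathcal G_Y\setminus\{z\}$, and it is adjacent to only one $z'$. By Galois symmetry, each component of the preimage of $W\cup\{z\}$ has just one point above $z$.

But $W\cup\{z\}$ contains a loop, or a vertex of positive genus other than $z$. Either gives a $\mathbb Z/q$-cover that is split at $z$ and connected over $W\cup\{z\}$. This contradiction shows that $\mathcal G'$ has no cut point.

Every edge of $\mathcal G'$ therefore lies on a loop. By (c), the second cover has ramification index $q$ along every edge. A vertex of genus 0 has valence at least 3, so the Hurwitz formula shows that all vertices of the second cover have positive genus. There are at least $q$ of them. By (b), the third cover dominates a curve with two vertices joined by $q$ edges. Genera and Betti numbers do not decrease in covers, which gives both assertions. ∎

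**Lemma 1.2.** *Let $Y$ be adapted and $p\nmid m$. Let $\theta\in H^1(Y\setminus F,\mu_m)$ have non-zero residue at each point of $F$, and let $Z\to Y$ be the associated branched cover. Let $\mathcal G^+$ be the union of $\mathcal G_Y$ with the segments joining it to $F$. A faithful character $\epsilon$ of $\mu_m$ occurs in the topological cohomology $H^1(Z^{\rm an})$ if and only if $\theta$ has residue zero along some edge of $\mathcal G^+$.*

*Proof.* The cover is tame, so $Z^{\rm an}$ retracts onto the preimage of $\mathcal G^+$. Let $U\subset\mathcal G^+$ be the open set over which the cover splits. An open edge lies in $U$ exactly when its residue vanishes. The $\epsilon$-part of the cellular cochain complex has one basis element for each vertex and each edge in $U$, so it is zero if $U$ is empty.

Otherwise $U$ has more edges than vertices. Indeed, it contains no leaf and contains all edges at its vertices, and either one of its edges has a missing end, or $U=\mathcal G^+$ has Betti number at least 2. ∎

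We also use two deeper results.

* ([Mochizuki-Tsujimura], Theorem A.) For every point of type 2 of $Y^{\rm an}$ there is a finite étale Galois cover, with group a $\{p,q\}$-group, in which the points above it are vertices. This group is solvable by Burnside's theorem.
* ([Pop], Theorem A.) Let $\mu_p\subset K$, and let $C/K$ be a proper, smooth, geometrically connected curve. If the map $G_{K(C)}(p)\to G_K(p)$ of maximal pro-$p$ quotients splits, then $C(K)\neq\emptyset$.

For the rest of §1, take $X$ and (0.1) over $K$. Let $\widetilde X\to\overline X$ be the pro-cover with group $\Delta^*$, on which $\Pi^*$ acts. A *neighbourhood* of a section $s$ is the cover of $X$ defined by an open subgroup containing $s(G_K)$.

**Proposition 1.3.** *For every section $s$, the group $s(G_K)$ fixes exactly one point of $\widetilde X(\overline K)$. Thus $s$ comes from a unique point of $X(K)$.*

The first step is a solvable version of the localization theorem of [Pop-Stix].

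**Lemma 1.4.** *If $Y$ is a neighbourhood of $s$, then $G_K$ fixes a point of $\overline Y^{\rm an}$.*

*Proof.* We may assume that the skeleton $\mathcal G$ is not a point. Passing to a further neighbourhood, by Lemma 1.1 and a characteristic topological $q$-cover, we may assume that all vertices have positive genus and that all loops have at least 7 edges.

Let $I$ be the kernel of the action of inertia on $H_1(\overline Y,\mathbb F_q)$, let $L$ be its fixed field, and let $\varpi$ be a uniformizer of $L$. Then $Y_L$ has a stable model $\mathcal Y$. Let $Y'$ run over the neighbourhoods given by characteristic covers of $\overline Y$ of $q$-power degree. The group $s(I)$ acts on the pro-$q$ fundamental group of $\overline Y$ through a pro-$q$ group. So $I$ acts on $H_1(\overline{Y'},\mathbb F_q)$, and hence on the skeleton $\mathcal G'$ of $Y'$, through a cyclic $q$-group. The map
$$s^*:H^1(Y'_L,\mathbb Z_q)\to\operatorname{Hom}(I,\mathbb Z_q)=\mathbb Z_q(-1)\tag{1.1}$$
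commutes with Frobenius, so it kills classes of weights 0 and 1.

If $I$ had no fixed point on $\mathcal G'$, the constant extension of $Y'_L$ of degree $q$ would come from a topological cover of $\mathcal G'/I$. Its class would lift to $H^1(\mathcal G'/I,\mathbb Z_q)$, which has weight 0, contradicting (1.1). So $I$ has a fixed point, and even a fixed vertex, since it acts trivially on $\mathcal G$. The set $\Phi$ of vertices of $\mathcal G$ having an $I$-fixed preimage in every $\mathcal G'$ is therefore non-empty. It is stable under $G_K$.

Suppose that $z,z'\in\Phi$ are at least 3 edges apart. Let $m$ be a common multiple of the thicknesses of the nodes, and $r$ a power of $q$ not dividing $m$. Let $D$ be the vertical Cartier divisor on $\mathcal Y$ with multiplicity $m$ at $z'$ and its neighbours, and multiplicity 0 elsewhere.

Choose a class in $H^1(\mathcal Y,\mathbb Z_q)$ whose reduction modulo $r$ defines a cover $\mathcal Y''$ that is connected over every component. By (1.1), $s|_I$ lifts to its generic fibre. On $\mathcal Y''$, the bundle $\mathcal O(D)$ has degree divisible by $r$ on each component, so it has an $r$-th root. After twisting by an $r$-torsion bundle, this root is trivial on the components above $z$ and $z'$.

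The root defines a $\mu_r$-torsor on the generic fibre. As $I$-sets, its fibres above $z$ and $z'$ are the sets of $r$-th roots of $1$ and of $\varpi^m$. Twist the torsor by a constant $c\in L^\times$ so that $s|_I$ lifts to it. The twist receives a map from some $Y'_L$, so both of its fibres have fixed points. Then $c$ and $c\varpi^m$ are both $r$-th powers in $L$, which is impossible.

Hence $\Phi$ has diameter at most 2. As loops have at least 7 edges, either $\Phi$ is one vertex, or it consists of the ends of one edge, or there is a unique vertex within distance 1 of all of $\Phi$. In each case $G_K$ has a fixed point. ∎

The next proof uses exterior sheets, as in [OpenAI2], and loops and patching, as in [OpenAI1].

**Lemma 1.5.** *Let $Y$ be a proper hyperbolic curve over $\overline K$, let $\eta\in Y^{\rm an}$ be not of type 1, and let $f\in\overline K(Y)^\times$. There is a solvable Galois étale cover of $Y$ such that $f$ is a $p$-th power in its completed residue fields above $\eta$.*

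*Proof.* We may assume that $f$ is not constant. Around its zeros and poles choose disjoint discs $\{|z_i|\le1\}$ avoiding $\eta$. Let $\zeta_i$ be the maximal point of $\{|z_i|\le|p|^6\}$, and let $E$ be the complement of these smaller discs. It contains the annuli $A_i=\{|p|^5\le|z_i|\le1\}$. By Mochizuki–Tsujimura and Lemma 1.1, there is a solvable Galois cover $Y_1\to Y$ in which all points above the $\zeta_i$ have positive genus.

Fix $i\ne j$. Join $\zeta_i$ to $\zeta_j$ by an arc through $E$, and lift it to an arc in $Y_1^{\rm an}$ from $\xi_i$ to $\xi_j$. Take the $\mathbb Z/q$-cover of $Y_1$ attached to $\xi_i$ in (b), and let $T_i\to Y$ be its Weil restriction. This étale cover has solvable monodromy and a section over $E$. Its pull-back to $Y_1$ is a torsor under $M=(\mathbb Z/q)^{\operatorname{Gal}(Y_1/Y)}$. That torsor is split at $\xi_j$, and its decomposition group at $\xi_i$ contains some $m_i\neq0$. Define $T_j$ and $m_j$ likewise, and put $T=T_i\times_YT_j$.

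The section indexes the lifts of our arc to $T\times_YY_1$ by $M\times M$. The alternating sum of the lifts
$$(0,0),\quad(m_i,0),\quad(m_i,m_j),\quad(0,m_j)$$
is a cycle. Of the images of these four arcs in $T^{\rm an}$, only the first meets the section over $E$. By (c), there is a class in $H^1(T,\mu_p)$ whose restriction to $E$, through the section, has residues $1$ and $-1$ on $A_i$ and $A_j$, and $0$ on the other annuli.

The residues of $f$ on the annuli sum to zero. Multiplying the class of $f$ by such restrictions, we obtain a $\mu_p$-torsor on $E$ with all residues zero. On $A_i$ it is given by a unit $1+h$, where $|h|<1$ and $h$ has no constant term. Near the circle $|z_i|=|p|^{5/2}$ we have $|h|<|p|^2$, so $1+h$ is a $p$-th power there. Glue the torsor to trivial torsors inside these circles. By GAGA the result is a class in $H^1(Y,\mu_p)$.

At $\eta$, the class of $f$ is thus a product of restrictions of unramified classes from solvable covers of $Y$. A solvable Galois cover that dominates these covers and kills these classes has the required property. ∎

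*Proof of Proposition 1.3.* Suppose that two points are fixed. On each neighbourhood, the difference of their images has trivial Kummer class, so it is a divisible $K$-point of the Jacobian, hence zero. This proves uniqueness, over every finite extension of $K$. For existence we may therefore assume that $\mu_p\subset K$. By compactness it suffices to show that every neighbourhood has a $K$-point (cf. [Tamagawa]), and we may take this neighbourhood to be $X$.

By Lemma 1.4 and compactness, $s(G_K)$ fixes a point of $\varprojlim\overline Y^{\rm an}$. If it has type 1, its image lies in $X(\mathbb C_p)^{G_K}=X(K)$. Otherwise it is a rank one valuation on the function field of $\widetilde X$. Let $\widetilde F$ be the henselization of this field, and $F$ that of the subfield fixed by $s(G_K)$. Then $\operatorname{Gal}(\widetilde F/F)=G_K$. By Lemma 1.5 and Hensel's lemma, every element of $\widetilde F$ is a $p$-th power. Hence $G_F(p)\cong G_K(p)$. As $F\supset K(X)$, Pop's theorem gives $X(K)\ne\emptyset$. ∎

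## §2. Galois representations attached to two sections

We return to the number field $k$, and fix non-conjugate sections $s,t$. Let $\bar v$ be a prime of $\bar k$, with decomposition group $G_{\bar v}$. Write $\tilde x_{\bar v}$ and $\tilde y_{\bar v}$ for the points of $\widetilde X$ over $\overline{k_v}$ fixed by $s(G_{\bar v})$ and $t(G_{\bar v})$. By uniqueness,
$$\tilde x_{g\bar v}=s(g)\tilde x_{\bar v},\qquad \tilde y_{g\bar v}=t(g)\tilde y_{\bar v}\qquad(g\in G_k).\tag{2.1}$$
The two sections remain non-conjugate over every finite extension of $k$. Indeed, if $t=\gamma s\gamma^{-1}$ on an open subgroup, then $\tilde y_{\bar v}=\gamma\tilde x_{\bar v}$ for all $\bar v$. As $\Delta^*$ acts freely, (2.1) gives $t=\gamma s\gamma^{-1}$ on $G_k$.

Fix a prime $\bar v_0$, of residue characteristic $p$. By compactness there is a characteristic open subgroup $\Delta'\subset\Delta^*$ such that $s,t$ are not conjugate modulo $\Delta'$. By Mochizuki–Tsujimura and Lemma 1.1, we may shrink $\Delta'$ so that the corresponding cover $\overline Y_1$ is adapted at $\bar v_0$. Let $\overline Y$ be its homology cover, and put
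$$\Gamma=\operatorname{Gal}(\overline Y/\overline X),\qquad Q=\operatorname{Gal}(\overline Y/\overline Y_1)\subsetneq\Gamma .$$
Let $\pi:Y\to X$ be the neighbourhood of $s$ with geometric cover $\overline Y$. Choose a finite extension $k'$, with absolute Galois group $G'$, over which $\pi$ is Galois and $t$ is also a section for $Y$.

Write $x_{\bar v},y_{\bar v}$ for the images in $Y$ of $\tilde x_{\bar v},\tilde y_{\bar v}$. They are rational over the completion of $k'$. For almost all $v\in S(s,t)$ and every $\bar v\mid v$, there is a unique $\beta_{\bar v}\in\Gamma$ with $y_{\bar v}\equiv\beta_{\bar v}x_{\bar v}$ modulo $\bar v$. By (2.1), $\beta_{g\bar v}=t(g)\beta_{\bar v}s(g)^{-1}$. The choice of $\Delta'$ therefore gives:
$$\text{the elements }\beta_{\bar v}\ (\bar v\mid v)\text{ do not all lie in one coset of }Q.\tag{2.2}$$

Put $x=x_{\bar v_0}$ and $y=y_{\bar v_0}$. Let $\mathcal G$ be the skeleton of $\overline Y$ at $\bar v_0$, subdivided at the retractions of $\Gamma x\cup\Gamma y$, with its edges oriented. Let $a=\sum a_\gamma\gamma\in\mathbb Q[\Gamma]$ have degree zero. The *potential* of the divisor $ay$ is the piecewise linear function on $\mathcal G$, unique up to a constant, whose Laplacian is the retraction of $ay$. Signs are chosen so that $\operatorname{div}f$ has potential $\log|f|$. Let $j_y(a,e)\in\mathbb Q$ be the slope of the potential along the edge $e$, and define $j_x(a,e)$ likewise.

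**Lemma 2.1.**

(i) *For every edge $e$, the linear forms $j_x(\,\cdot\,,e)$ and $j_y(\,\cdot\,,e)$ are non-zero.*

(ii) *If $\beta\in\Gamma\setminus Q$, then $\beta-1$ has rank at least 3 on $H^1(\mathcal G,\mathbb Q)$.*

*Proof.* (i) We treat $y$. In the skeleton $\mathcal G_1$ of $\overline Y_1$, let $u$ be the retraction of the image of $y$, and $e_1$ the image of $e$. The edge of $\mathcal G_1$ containing $e_1$ has two distinct ends. Choose an end $b\ne u$ such that $u$ does not lie between $e_1$ and $b$.

Let $h$ be harmonic on $\mathcal G_1\setminus\{u,b\}$, with $h(b)=0$ and $h(u)=1$. Since $\mathcal G_1\setminus\{b\}$ is connected, the maximum principle gives $h>0$ away from $b$. So $h$ has non-zero slope on $e_1$.

The $\mathbb Z/q$-cover attached to $b$ in (b) has as skeleton $q$ copies of $\mathcal G_1$ glued at $b$. Take the function equal to $h$ on the copy containing the image of $e$, to $-h$ on a second copy, and to $0$ on the rest. It is harmonic at $b$. Its pull-back to $\mathcal G$ has Laplacian supported on the retraction of $Qy$, and has non-zero slope on $e$.

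(ii) By Serre's lemma on level structures, $\beta$ acts non-trivially on the character group $H^1(\overline Y_1,\mu_q)$ of $Q$. The characters with residue zero along a given edge of $\mathcal G_1$ form a hyperplane, of dimension at least 3. At least two distinct hyperplanes arise, since $\mathcal G_1$ has Betti number at least 2. So $\beta$ moves at least $q^3-q^2$ elements of one of them. These characters occur in $H^1(\mathcal G,\mathbb C)$ by Lemma 1.2. Thus $\beta$ moves at least 18 non-zero eigenspaces of $Q$, which proves (ii). ∎

Now fix a prime $\ell\ne p$, a power $m$ of $\ell$, and $a\in\mathbb Z[\Gamma]$ of degree zero. Let $\Theta\to X$ be the finite étale cover whose fibre at a geometric point $z$ consists of the classes in $H^1(\overline Y\setminus\pi^{-1}z,\mu_m)$ whose residues at the punctures are the $a_\gamma$, in some order.

The obstruction to representing the tautological class by a $\mu_m$-torsor lies in $H^2(\Theta,\mu_m)$. It dies on a cover $\Theta'\to\Theta$ obtained from an extension of constants and a geometrically connected cyclic cover of degree $m$ of each component. Normalizing the torsor gives a smooth proper family of curves $Z_\theta$ over $\Theta'$, with an action of $\mu_m$. Take the part of its Jacobian on which $\mu_m$ acts by faithful characters. Let $\mathcal P\to X$ be the Weil restriction of this abelian scheme.

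The first $\ell$-adic cohomology of $\mathcal P/X$ is a representation of $\Pi^*$. This needs checking only in the prosolvable case. There $\Theta'\to X$ has solvable geometric monodromy. Moreover, $H^1(Z_\theta,\mathbb F_\ell)$ is filtered by subquotients of $H^1(\overline Y\setminus\pi^{-1}z,\mathbb F_\ell)$, because $\mu_m$ is an $\ell$-group, and the latter group has solvable geometric monodromy.

Let $W_s,W_t$ be the pull-backs of this representation along $s,t$. By Proposition 1.3, the restriction of $W_s$ to $G_{k_v}$ is the cohomology of the abelian variety $\mathcal P_{s_v}$. Hence $W_s$ is de Rham above $\ell$. At almost all primes $v$ it is unramified and pure of weight 1, with Frobenius polynomial depending only on $s_v$ modulo $v$. The same holds for $W_t$.

Using the point $\tilde x_{\bar v_0}$, we let $G_k$ act through $s$ on the geometric fibres at $\pi(x)$ of all these covers and local systems. This extends the natural action of $G_{\bar v_0}$. Write $\Theta_x,\Theta'_x$ for the fibres of $\Theta,\Theta'$. We do the same for $t$ and $y$.

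Then $W_s\otimes\overline{\mathbb Q}_\ell$ is the direct sum, over the points of $\Theta'_x$ and the faithful characters $\epsilon$ of $\mu_m$, of the $\epsilon$-parts $W(\theta,\epsilon)$ of $H^1(Z_\theta,\overline{\mathbb Q}_\ell)$. The group $G_k$ permutes the summands. Two points above the same $\theta\in\Theta_x$ give summands that are isomorphic on an open subgroup of $G_k$, since two torsors representing the tautological class differ by a torsor on the base. Each summand has dimension at most
$$d=2\operatorname{genus}(Y)+|\Gamma|,$$
a bound independent of $m$.

Let $\mathbf G$ be the Zariski closure of the image of $G_k$ on the semisimplification $W_s^{\rm ss}\oplus W_t^{\rm ss}$. Let $\mathfrak s$ be its derived Lie algebra over $\overline{\mathbb Q}_\ell$. The monodromy operator $N$ at $\bar v_0$ is nilpotent, so it lies in $\mathfrak s$. Call a simple ideal of $\mathfrak s$ **ramified** if $N$ has a non-zero component in it.

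For $\theta$ in $\Theta_x$ or $\Theta_y$, let $\mathcal I(\theta,\epsilon)$ be the set of simple ideals acting non-trivially on $W(\theta,\epsilon)^{\rm ss}$. For $g\in G_k$ fixing $\mu_m$, we have
$$\#\mathcal I(\theta,\epsilon)\le d,\qquad g\,\mathcal I(\theta,\epsilon)=\mathcal I(g\theta,\epsilon).\tag{2.3}$$

**Lemma 2.2.** *Assume that no proper non-empty subsum of the $a_\gamma$ is divisible by $m$. Then $\mathcal I(\theta,\epsilon)$ contains a ramified ideal if and only if $\theta$ has residue zero along some edge of $\mathcal G$.*

*Proof.* The branch points do not all lie in one disc of $\overline Y^{\rm an}\setminus\mathcal G$, because $\overline Y\to\overline Y_1$ splits over discs. So the residues along the edges of $\mathcal G^+$ outside $\mathcal G$ are proper non-empty subsums, and are non-zero. By Lemma 1.2 and (d), the condition on $\theta$ is equivalent to $N\neq0$ on $W=W(\theta,\epsilon)$. The condition on ideals is equivalent to $N\ne0$ on $W^{\rm ss}$. It remains to compare these two conditions.

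Regard $W$ as a representation of an open subgroup of $G_k$, and let $W'$ be a subrepresentation. Its determinant is de Rham, so it comes from an algebraic Hecke character ([Serre2], Chapter III). The weight of this character is $\dim W'$ at almost all primes, hence also at $\bar v_0$. So at $\bar v_0$ the parts of $W'$ of weights 0 and 2 have equal dimension. The map $N$ between them is injective, hence bijective. It is then bijective on every graded piece of a composition series of $W$. Thus $N$ has the same rank on $W$ and on $W^{\rm ss}$. ∎

We use the following form of Chebotarev's theorem ([Serre1], Théorèmes 8 and 10). Let $G_k$ map onto an $\ell$-adic Lie group, with finitely many ramified primes. Let $C$ be a closed analytic subset of that group, stable under conjugation and with empty interior. Then the primes with Frobenius in $C$ form a thin set. This is the only place where GRH would be used.

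**Lemma 2.3.** *Assume that $S(s,t)$ is not thin. Then every ideal in $\mathcal I(\theta,\epsilon)$, for $\theta\in\Theta_y$, belongs to $\mathcal I(\theta',\epsilon')$ for some $\theta'\in\Theta_x$ and some $\epsilon'$.*

*Proof.* Consider the closed subset of $\mathbf G$ on which the characteristic polynomials on $W_s^{\rm ss}$ and $W_t^{\rm ss}$ agree. It contains the Frobenius elements of almost all $v\in S(s,t)$. By Serre's theorem it contains a non-empty open subset of the Galois image, hence a connected component of $\mathbf G$. Over $\overline{\mathbb Q}_\ell$, choose $\sigma$ in this component normalizing a Borel subgroup and a maximal torus in it.

Let $\mathfrak a\subset\mathfrak s$ be the kernel of the action on $W_s^{\rm ss}$, and let $\lambda$ be the sum of its positive coroots. This cocharacter commutes with $\sigma$. The characteristic polynomial of $\sigma\lambda(z)$ is independent of $z$ on $W_s^{\rm ss}$, and hence on $W_t^{\rm ss}$. So $\lambda$ acts trivially on $W_t^{\rm ss}$. It generates $\mathfrak a$ as an ideal, so $\mathfrak a$ acts trivially as well. ∎

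## §3. Proofs of Theorems B and C

We keep the notation of §2. Let $J$ be the Jacobian of $Y_{k'}$. For $\ell\ne p$, put $V=V_\ell J=H^1(\overline Y,\mathbb Q_\ell(1))$, and let $G_V\subset G'$ be the kernel of the action on $V$.

By [Faltings], $V$ is semisimple with commutant $\operatorname{End}(J)\otimes\mathbb Q_\ell$. By [Bogomolov], $G'/G_V$ contains a non-trivial homothety. Hence, for every quotient $W$ of a power of $V$,
$$H^1(G',W)\to\operatorname{Hom}(G_V,W)\quad\text{is injective.}\tag{3.1}$$

Define
$$\alpha:Y\to J,\qquad \alpha(z)=\Big[\,|\Gamma|\,z-\sum_{\gamma\in\Gamma}\gamma z\Big].$$
For $a$ of degree zero we have $a\,\alpha(z)=|\Gamma|\,[az]$. Let $\kappa_s,\kappa_t\in H^1(G',V)$ be the images of $s,t$ under $\alpha$. Their localizations are the Kummer classes of $\alpha(x_{\bar v})$ and $\alpha(y_{\bar v})$.

Let $H$ be the space of rational linear forms on $H_1(\mathcal G,\mathbb Q)$ that vanish on the $\Gamma$-invariants. Through the residue map we view them as forms on $V$. If $\operatorname{res}_e$ denotes the residue along $e$, then $H$ is spanned by the forms $\operatorname{res}_e\circ\,a$ with $a$ of degree zero. By Lemma 2.1(ii), $\dim H\ge3$.

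**Proposition 3.1.** *Assume that $S(s,t)$ is not thin. There is a finite set $\mathcal E\subset\operatorname{End}_{\mathbb Q}(H)$ such that, for every $\ell\neq p$, some $\iota\in\mathcal E$ satisfies*
$$F(\kappa_t(g))=(\iota F)(\kappa_s(g))\qquad(F\in H,\ g\in G_V).$$

*Proof.* A *rearrangement* of $a$ is an element obtained by permuting its coefficients. By Lemma 2.1(i), the degree zero part of $\mathbb Q[\Gamma]$ has a basis of integral elements $a$ with two properties:

* no proper non-empty subsum of the $a_\gamma$ vanishes;
* $j_y(a,e)\neq0$ and $j_x(a',e)\ne0$ for all edges $e$ and all rearrangements $a'$.

Fix such a basis, independently of $\ell$. Take $a$ in it, and an edge $e$. We will show that on $G_V$ either $\operatorname{res}_e(a\kappa_t)=0$, or there are an edge $e'$ and a rearrangement $a'$ with
$$\operatorname{res}_e(a\kappa_t)=\frac{j_y(a,e)}{j_x(a',e')}\,\operatorname{res}_{e'}(a'\kappa_s).\tag{3.2}$$
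These relations belong to a finite list independent of $\ell$. Applying this to a basis of $H$ made of forms $\operatorname{res}_e\circ\,a$ gives the proposition.

*Step 1: an affine space.* Let $\mathbb A_y(a)$ be the set of classes in $H^1(\overline Y\setminus\Gamma y,\mathbb Q_\ell(1))$ with residue $a_\gamma$ at $\gamma y$. It is a torsor under $V$, on which $G'$ acts through $t$. A class modulo $\ell^n$ with these residues amounts to an $\ell^n$-th root of $[ay]$ in $J$, and this holds in families over $Y$. So the torsor has class $a\kappa_t/|\Gamma|$. Define $\mathbb A_x(a')$ in the same way, using $s$, and put
$$\mathbb A=\mathbb A_y(a)\times\prod_{a'}\mathbb A_x(a'),$$
with $a'$ running over the rearrangements of $a$.

The group $G_V$ acts on $\mathbb A$ by translations. Let $\mathcal K$ be their $\mathbb Q_\ell$-span. By (3.1), $G'$ fixes a point of $\mathbb A/\mathcal K$. Its preimage is a $G'$-stable affine subspace $\mathbb B\subset\mathbb A$ with direction $\mathcal K$.

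We claim that $\mathbb B$ contains a point $o$ whose coordinates have residues $j_y(a,\cdot)$ and $j_x(a',\cdot)$ along the edges of $\mathcal G$. Let $K$ be the completion of $k'$ at $\bar v_0$. A small open subgroup of $J(K)$ is pro-$p$, and its elements are represented by divisors with zero retraction to $\mathcal G$. Choose $M\ge1$ such that $M[ay]$ lies in this subgroup, and divide by $\ell^n$ there:
$$M\,ay=\ell^nD_n+\operatorname{div}f_n,$$
with $D_n$ retracting to zero. Then $\log|f_n|$ is the potential of $May$. The classes of the $f_n$ are compatible and fixed by $G_K$. Dividing their limit by $M$ gives a $G_K$-fixed point of $\mathbb A_y(a)$ with residues $j_y(a,\cdot)$.

The other coordinates of $o$ are constructed in the same way. We have $V^{G_K}=0$, since $J(K)$ has finite torsion. By semisimplicity, $G_K$ has only one fixed point in $\mathbb A/\mathcal K$. Hence $o\in\mathbb B$.

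*Step 2: transferring a zero residue.* Let $b=(\vartheta,(\vartheta_{a'})_{a'})\in\mathbb B$ satisfy $\operatorname{res}_e\vartheta=0$. We show that $\operatorname{res}_{e'}\vartheta_{a'}=0$ for some $e'$ and $a'$.

The orbits of $G_V$ in $\mathbb B$ are open, and $G'b$ is compact. So the stabilizer of $b$ has open image in $G'/G_V$. Let $R$ be the commutator subgroup of this stabilizer. It fixes all roots of unity. The Zariski closure of its image in $\operatorname{GL}(V)$ contains $\mathbf S$, the derived group of the connected algebraic monodromy group of $V$.

Choose $r$ such that $\ell^r\vartheta$ is integral, and let $\theta_n$ be its reduction modulo $\ell^n$. For large $n$, apply §2 with $m=\ell^n$, with $\ell^ra$ in place of $a$, and with any faithful $\epsilon$. By Lemma 2.2, $\mathcal I(\theta_n,\epsilon)$ contains a ramified ideal $\mathfrak h$. By Lemma 2.3, $\mathfrak h\in\mathcal I(\theta'_n,\epsilon')$ for some $\theta_n'\in\Theta_x$ and some $\epsilon'$.

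Let $g\in R$. It fixes $\theta_n$, so $g^{d!}$ fixes $\mathfrak h$ by (2.3). Hence $\mathfrak h\in\mathcal I(g^{d!}\theta'_n,\epsilon')$. By Lemma 2.2 again, $g^{d!}\theta'_n$ has residue zero modulo $\ell^n$ along some edge of $\mathcal G$.

Pass to a subsequence on which the residues of $\theta'_n$ at the punctures are given by $\ell^ra'$ for one rearrangement $a'$, and on which $\theta'_n$ converges $\ell$-adically. Write the limit as $\ell^r(\vartheta_{a'}+w)$, with $w\in V$. Since $R$ fixes $\vartheta_{a'}$, we obtain
$$\prod_{e'}\operatorname{res}_{e'}\big(\vartheta_{a'}+g^{d!}w\big)=0\qquad(g\in R).$$
This identity holds for all $g\in\mathbf S$. The group $\mathbf S$ is irreducible and its power maps are dominant. So there is one edge $e'$ with $\operatorname{res}_{e'}(\vartheta_{a'}+gw)=0$ for all $g\in\mathbf S$.

By complete reducibility, the affine span of $\mathbf Sw$ contains an $\mathbf S$-invariant vector $w_0$. The monodromy operator of $V$ at $\bar v_0$ lies in $\operatorname{Lie}\mathbf S$, so it kills $w_0$. By (d), $w_0$ has zero residues. Hence $\operatorname{res}_{e'}\vartheta_{a'}=0$.

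*Step 3: the relation.* Consider the affine function $\varphi(b)=\operatorname{res}_e\vartheta$ on $\mathbb B$. If it is constant, then $\operatorname{res}_e(a\kappa_t)=0$ on $G_V$.

Otherwise its zero set is a hyperplane. By Step 2, this hyperplane is covered by the zero sets of the finitely many affine functions $\varphi'(b)=\operatorname{res}_{e'}\vartheta_{a'}$. So one of them is a constant multiple of $\varphi$. Evaluating at $o$ shows that the constant is $j_x(a',e')/j_y(a,e)$. Taking linear parts gives (3.2). ∎

Recall the Manin–Mumford theorem [Raynaud]: in a closed subvariety of an abelian variety in characteristic zero, the Zariski closure of the torsion points is a finite union of translates of abelian subvarieties.

**Proposition 3.2.** *Assume that $S(s,t)$ is not thin. There are finitely many closed subsets $C_\iota\subset(Y\times Y)_{k'}$ with the following properties.*

(i) *For each $\ell\neq p$, one of them contains $(x_{\bar v},y_{\bar v})$ for all $\bar v\mid\ell$.*

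(ii) *None contains a fibre $\{z\}\times Y$.*

(iii) *If one contains the graphs of $\beta,\beta'\in\Gamma$, then $\beta Q=\beta'Q$.*

*Proof.* For $\iota\in\mathcal E$, consider the forms $(-\iota F,F)$, with $F\in H$, on $H_1(\mathcal G,\mathbb Q)^2$. Let $\mathfrak r$ be the set of endomorphisms of $J^2$ whose composites with all these forms vanish. Let $A$ be the quotient of $J^2$ by the sum of the images of the elements of $\mathfrak r$. Let $f:Y\times Y\to A$ be induced by $\alpha\times\alpha$. By (d), none of this depends on $\ell$.

The forms descend to $V_\ell A$, where they vanish on the kernel of $N$. Their rank on the Tate module of an abelian subvariety $A'\subset A$ is therefore at most the toric rank of $A'$, hence at most $\dim A'$. It follows that:

* a translate of $A'$ can contain $f(\{z\}\times Y)$ only if $\dim A'\ge\dim H\ge3$;
* it can contain the image of the graph of $\beta$ only if $\dim A'$ is at least the rank of $F\mapsto F\circ\beta-\iota F$ on $H$.

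By the first point, the irreducible variety $f(Y\times Y)$, of dimension at most 2, is not a translate of an abelian subvariety. So the closure of its torsion points is a finite union of translates of dimension at most 1. Let $C_\iota$ be the preimage of this closure. Then (ii) holds. Under the hypothesis of (iii), the second point shows that $\beta-\beta'$ has rank at most 2 on $H$, hence on $H^1(\mathcal G,\mathbb Q)$. Lemma 2.1(ii) gives (iii).

For (i), take the $\iota$ supplied by Proposition 3.1 for $\ell$. The span of $(\kappa_s,\kappa_t)(G_V)$ in $V^2$ is $G'$-stable and is killed by our forms. By Faltings' theorem it is the image of an idempotent of $\operatorname{End}(J^2)\otimes\mathbb Q_\ell$. The equations defining $\mathfrak r$ are rational, so this idempotent lies in $\mathfrak r\otimes\mathbb Q_\ell$.

By (3.1), the image of $(\kappa_s,\kappa_t)$ in $H^1(G',V_\ell A)$ is therefore zero. Over an $\ell$-adic field, the kernel of the rational $\ell$-adic Kummer map is the torsion subgroup. So $f(x_{\bar v},y_{\bar v})$ is torsion for all $\bar v\mid\ell$. ∎

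*Proof of Theorem C.* Suppose that $S(s,t)$ is not thin.

First assume that $s$ comes from a point $b\in X(k)$. Then all the $x_{\bar v}$ equal one point $b'\in Y(k)$. By Proposition 3.2(i) and (ii), the $y_{\bar v}$ with $\bar v\nmid p$ lie in a finite subset of $Y(\bar k)$. Enlarge $k'$ to make these points rational.

Let $TJ$ be the full Tate module. If a class in $H^1(G',TJ)$ agrees, at each prime of a set of density 1, with one of finitely many given classes, then it equals one of them ([Porowski1], §2, following [Stoll], §3). Embed $Y$ in $J$ using $b'$, and apply this to the class of $t$. As the local Kummer maps are injective, all the $y_{\bar v}$ equal one point $z\in Y(k')$. Since $S(s,t)$ is infinite, $\pi(z)=b$, so $z=\beta b'$ for some $\beta\in\Gamma$. Then every $\beta_{\bar v}$ equals $\beta$, contradicting (2.2). This proves the theorem, over every number field, when one of the two sections comes from a rational point.

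Now let $s,t$ be arbitrary. Whenever $C_\iota$ does not contain the graph of $\beta\in\Gamma$, it meets that graph in a finite set. Let $Z\subset X$ be the finite union of the images of these sets under the first projection followed by $\pi$. At almost all primes, the reductions of $C_\iota$ and of such a graph meet only in the reduction of their intersection.

Let $v\in S(s,t)$ have large residue characteristic $\ell$, and take $C_\iota$ as in Proposition 3.2(i). By (2.2) and Proposition 3.2(iii), there is $\bar v\mid v$ such that $C_\iota$ does not contain the graph of $\beta_{\bar v}$. The reduction of $(x_{\bar v},y_{\bar v})$ lies on the reductions of both. Hence the common reduction of $s_v$ and $t_v$ lies in the reduction of $Z$.

For almost all $v\in S(s,t)$ there are thus a closed point $b\in Z$ and a prime $w\mid v$ of $k(b)$ with
$$Nw=Nv,\qquad s_v\equiv t_v\equiv b\pmod w .$$
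Over $k(b)$ the sections $s,t$ remain non-conjugate, so one of them is not conjugate to the section of $b$. By the first case, these primes $w$ form a thin set. Since $Z$ is finite, $S(s,t)$ is thin, a contradiction. ∎

*Proof of Theorem B.* If $s$ and $t$ are conjugate at $v$, then $s_v=t_v$ by Proposition 1.3. So the first assertion follows from Theorem C. A thin set has density zero, and partial summation shows that the sum of its reciprocal norms is finite. ∎
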